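# A Wick theorem for the one-dimensional Gutzwiller state and the supersymmetric $1/r^2$ $t$-$J$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** All equal-time correlations of the Gutzwiller state on a ring are calculated exactly, for every projection parameter $g\ge0$, density and magnetization. The case $g=0$ is the ground state of the Kuramoto–Yokoyama $t$-$J$ model. Every $n$-point function of spin, charge, double occupancy and on-site pair operators is a $2n\times2n$ Pfaffian with an elementary kernel. Correlations of electron operators, and hence all reduced density matrices, are Fredholm Pfaffians with the same kernel.

---

The ground state of the supersymmetric $1/r^2$ $t$-$J$ model [1] is a Fermi sea with double occupancy projected out. Forrester [2], building on a plasma calculation [3], obtained its pair distributions and a one-body density matrix by random matrix methods. It has since been shown that all diagonal $n$-point distributions of the plasma are Pfaffians [4], as are those of the undoped Haldane–Shastry chain [5]. The electron density matrix has been expressed through Bessel functions [6], and several dynamical two-point functions are known [7].

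This state is the end point $g=0$ of Gutzwiller's family [8], in which each doubly occupied site carries a factor $g$. Much less is known for $g>0$. Summation of diagrams in the thermodynamic limit has given the double occupancy and momentum distribution [9,10], and two-point functions at zero magnetization [11]. General bounds, and a theorem on the zeros of the norm, appear in [12]. We know of no formula for the higher correlations.

In this Letter we show that the whole family obeys a Wick theorem, for off-diagonal as well as diagonal operators and at finite size. The method is to write each on-site bosonic operator, including the quartic Gutzwiller interaction, as a bilinear in auxiliary free fermions. This is suggested by the $SO(8)$ triality of free fermions [13], and in its simplest case is the rewriting of a two-component Jastrow function as a paired state, familiar from the quantum Hall effect [14]. The proof needs only the Cauchy determinant.

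Label the sites of the ring by the integers $-M/2<x\le M/2$, and take $N_\uparrow\ge N_\downarrow$ electrons. Put
$$N=N_\uparrow+N_\downarrow\le M,\qquad \delta=N_\uparrow-N_\downarrow,\qquad \rho=N/M,\qquad \mu=\delta/M .$$
Write $e_k(x)=e^{2\pi ikx/M}$ and $\Omega_n=\{-\frac{n-1}2,-\frac{n-3}2,\dots,\frac{n-1}2\}$. In the Fermi sea $|F\rangle$ the orbitals $e_k$, $k\in\Omega_{N_\sigma}$, are filled for spin $\sigma$. Angular brackets denote normalized expectations in
$$|g\rangle=g^{N_\bullet}|F\rangle,\qquad N_\bullet=\sum_x n_{x\uparrow}n_{x\downarrow},\qquad g\ge0. \tag{1}$$
Any other choice of consecutive momenta only multiplies $c_{x\sigma}$ by a phase linear in $x$. For $g>0$ the case $N>M$ follows by particle–hole symmetry.

The on-site operators that preserve fermion parity are spanned by the identity and
$$O_\uparrow=n_\uparrow(1-n_\downarrow),\quad O_\downarrow=n_\downarrow(1-n_\uparrow),\quad O_\bullet=n_\uparrow n_\downarrow,$$
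$$O_+=S^+=c^\dagger_\uparrow c_\downarrow,\quad O_-=S^-=c_\downarrow^\dagger c_\uparrow,\quad O_\oplus=c^\dagger_\uparrow c^\dagger_\downarrow,\quad O_\ominus=c_\downarrow c_\uparrow. \tag{2}$$
To state their correlations, let $s(r)=M\sin(\pi r/M)$ and $K(r)=\sin(\pi\mu r)/s(r)$, with $K(0)=\mu$. Let $a_k=2|k|/M$ and
$$\lambda(a)=1-(1-g^2)a,\qquad I[f]=\frac2M\sum_{k\in\Omega_N,\ k>\delta/2}\frac{f(a_k)}{\lambda(a_k)} . \tag{3}$$
Since $a_k<1$, the denominators are positive. Define
$$w_\uparrow=w_\downarrow=1-a,\quad w_\bullet=g^2a,\qquad v_\uparrow=-g^2,\quad v_\downarrow=-1,\quad v_\bullet=g^2,$$
$$c_{\uparrow\downarrow}(r)=\cos\pi\mu r,\qquad c_{+-}=-1,\qquad c_{\oplus\ominus}=g^2,\qquad c_{\beta\alpha}=c_{\alpha\beta}, \tag{4}$$
with all other $w_\alpha,v_\alpha,c_{\alpha\beta}$ zero. The kernel consists of
$$A(r)=-I[\sin\pi ar], \tag{5a}$$
$$B_\alpha(r)=\tfrac12 I[w_\alpha\cos\pi ar]+\delta_{\alpha\uparrow}K(r), \tag{5b}$$
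$$C_{\alpha\beta}(r)=-\tfrac14I[w_\alpha w_\beta\sin\pi ar]+(\delta_{\alpha\uparrow}v_\beta+\delta_{\beta\uparrow}v_\alpha)\frac{K'(r)}{2\pi}+\frac{c_{\alpha\beta}(r)}{2s(r)}, \tag{5c}$$
where $C_{\alpha\beta}(0)=0$.

Our main result is that, for any distinct sites $x_1,\dots,x_n$ and any labels $\alpha_1,\dots,\alpha_n$,
$$\boxed{\ \Big\langle\prod_{j=1}^nO_{\alpha_j}(x_j)\Big\rangle=\operatorname{Pf}\begin{bmatrix}A(r_{jl})&B_{\alpha_l}(r_{jl})\\-B_{\alpha_j}(r_{jl})&C_{\alpha_j\alpha_l}(r_{jl})\end{bmatrix}_{j,l=1}^n\ } \tag{6}$$
where $r_{jl}=x_j-x_l$. The norm is
$$\frac{\langle g|g\rangle}{\langle F|F\rangle}=\prod_{k\in\Omega_N,\ k>\delta/2}\lambda(a_k), \tag{7}$$
which locates explicitly the purely imaginary zeros in $g$ guaranteed by [12]. In the thermodynamic limit (6) holds with
$$I[f]=\int_\mu^\rho \frac{f(a)}{\lambda(a)}\,da,\qquad s(r)=\pi r .$$
This includes the point $g=0$, $\rho=1$, since for integer $r$ the integrands in (5) remain continuous at $a=1$.

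The case $n=1$ gives the double occupancy $\frac12I[g^2a]$ of [9,10]. The case $n=2$ gives, for example,
$$\langle S^+(r)S^-(0)\rangle=\frac{A(r)}{2s(r)},\qquad \langle O_\oplus(r)O_\ominus(0)\rangle=-g^2\frac{A(r)}{2s(r)}. \tag{8}$$
At $g=0$ the substitution $a\mapsto1-a$ turns the first of these into eq. (20) of [2]. The choice $\alpha_1=\alpha_2={\downarrow}$ similarly gives eq. (6b) there.

At zero magnetization the three spin components have $B=0$ and $C=-\delta_{ii'}/(4s)$. Thus (6) factorizes:
$$\Big\langle\prod_{j=1}^{2m}S^{i_j}(x_j)\Big\rangle=4^{-m}\operatorname{Pf}\big[A(r_{jl})\big]\operatorname{Pf}\Big[\frac{\delta_{i_ji_l}}{s(r_{jl})}\Big], \tag{9}$$
with zero diagonal entries. All multi-spin correlations are therefore determined by the two-point function. For $g=0$, $\rho=1$ and $S^z$ operators only, (9) is eq. (5) of [5].

One consequence is the dimer correlation for every $g$ and $\rho$. In the thermodynamic limit, for $r\ge2$,
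$$\langle(\vec S_0\cdot\vec S_1)(\vec S_r\cdot\vec S_{r+1})\rangle=\frac{1}{16\pi^2}\Big(9+\frac3{r^2(r^2-1)}\Big)\Big(A(1)^2+A(r+1)A(r-1)-A(r)^2\Big). \tag{10}$$
If $\lambda(\rho)>0$, integration by parts gives $A(r)=(\cos(\pi\rho r)/\lambda(\rho)-1)/(\pi r)+O(r^{-2})$. The connected part of (10) is then
$$\frac9{16\pi^4r^2}\left(\frac{4\sin^2(\pi\rho/2)}{\lambda(\rho)}\cos\pi\rho r-\frac{\sin^2\pi\rho}{\lambda(\rho)^2}\right)+O(r^{-3}). \tag{11}$$

We now prove (6) and (7). The first step is to express matrix elements in $|F\rangle$ as Grassmann integrals. Introduce four anticommuting fields $\chi_p(x)=\sum_k\chi_{p,k}e_k(x)$, with $k\in\Omega_{N_\uparrow}$ for $p=1,2$ and $k\in\Omega_{N_\downarrow}$ for $p=3,4$. The Berezin integral of a product of the maximal number of fields $\chi_p$ is a Vandermonde determinant, proportional to $\prod_{j<l}s(x_j-x_l)$.

Each operator in (2) is a monomial in creation operators, times the projector $O_\circ$ on the empty site, times a monomial in annihilation operators. Consider a product over all sites of such operators, allowing also $O_\circ$ itself. Move the creation operators to the left and the annihilation operators to the right. This produces the signs of anticommuting variables and leaves the vacuum projector in the middle. The expectation in $|F\rangle$ thus becomes a product of four Vandermonde determinants. Up to a fixed constant, it is the Berezin integral of the product of the symbols
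$$\hat O_\circ=1,\quad \hat O_\uparrow=\chi_1\chi_2,\quad \hat O_\downarrow=\chi_3\chi_4,\quad \hat O_\bullet=\chi_1\chi_2\chi_3\chi_4,$$
$$\hat O_+=\chi_1\chi_4,\quad \hat O_-=\chi_3\chi_2,\quad \hat O_\oplus=\chi_1\chi_3,\quad \hat O_\ominus=\chi_4\chi_2. \tag{12}$$

The second step is a change of fermions, for which we temporarily set $g=1$ in (4). Introduce Grassmann fields
$$\xi(x)=\sum_{k\in\Omega_N}\xi_ke_k(x),\qquad \zeta(x)=\sum_{k\in\Omega_\delta}\zeta_ke_k(x),$$
and six anticommuting Gaussian fields $\gamma^0_\alpha$, $\alpha\ne\bullet$, with contractions
$$\langle\gamma^0_\alpha(x)\gamma^0_\beta(y)\rangle=\frac{M\,c_{\alpha\beta}(x-y)}{2s(x-y)} . \tag{13}$$
Put $\gamma_\alpha=\gamma^0_\alpha+\delta_{\alpha\uparrow}\zeta$. Let $\mathsf E$ denote Berezin integration over the $\xi_k$ and $\zeta_k$, combined with Wick contraction of the $\gamma^0$. We claim that for real $x_j$, distinct modulo $M$, and labels other than $\bullet$,
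$$\int\prod_j\hat O_{\alpha_j}(x_j)=\text{const}\cdot\mathsf E\prod_j\xi(x_j)\gamma_{\alpha_j}(x_j), \tag{14}$$
where the constant is nonzero and depends only on $M,N_\uparrow,N_\downarrow$.

Call the pairs of labels $(\uparrow,\downarrow)$, $(+,-)$ and $(\oplus,\ominus)$ complementary. Counting fields shows that both sides of (14) vanish unless the following hold: there are $N$ points, the label $\uparrow$ occurs $\delta$ more times than $\downarrow$, and the two labels of each other complementary pair occur equally often. Assume these conditions.

On the left, two points contribute $s(x_j-x_l)$ raised to the number of fields their symbols have in common. This power is 2 for equal labels, 0 for complementary labels and 1 otherwise.

On the right, the $\xi$ integral gives the power 1 for every pair of points. The $\gamma$ fields give three Cauchy determinants, which add the power $+1$ for equal labels and $-1$ for complementary labels. For $(\uparrow,\downarrow)$ the determinant is bordered by the modes of $\zeta$, and the identity needed is
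$$\det\left[\frac{\cos\pi\mu(x_j-y_l)}{s(x_j-y_l)}\ \Big|\ e_k(x_j),\ k\in\Omega_\delta\right]\propto\frac{\prod_{j<j'}s(x_j-x_{j'})\prod_{l<l'}s(y_l-y_{l'})}{\prod_{j,l}s(x_j-y_l)}. \tag{15}$$
To obtain it, start from the Cauchy–Vandermonde determinant $\det[(z_j-u_l)^{-1}\,|\,1,z_j,\dots,z_j^{\delta-1}]$, with $z_j=e_1(x_j)$ and $u_l=e_1(y_l)$. Multiply the rows by $z_j^{-(\delta-1)/2}$ and the Cauchy columns by $u_l^{(\delta+1)/2}$. The Cauchy entries become proportional to $e^{-i\pi\mu r}/s(r)$, where $r=x_j-y_l$. The sine part of this is a multiple of $K(r)=M^{-1}\sum_{k\in\Omega_\delta}e_k(r)$, so it can be removed using the border columns.

The powers on the two sides of (14) therefore agree. Both sides are unchanged when their factors, which are even, are permuted. Their ratio can thus depend only on how many points carry each label.

To see that it does not depend on this either, take a complementary pair $\alpha,\beta$ at $x,y$ and let $y\to x$. Put $\epsilon=c_{\alpha\beta}(0)=\pm1$. By (12) the pair on the left tends to $\epsilon\hat O_\bullet(x)$. On the right $\xi(x)\xi(y)$ vanishes linearly, so only the contraction of $\gamma_\alpha(x)$ with $\gamma_\beta(y)$ survives:
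$$\xi(x)\gamma_\alpha(x)\,\xi(y)\gamma_\beta(y)\to\epsilon\,\xi(x)\dot\xi(x),\qquad \dot\xi=\frac M{2\pi}\xi'=\sum_k ik\,\xi_ke_k . \tag{16}$$
The limit of each side is nonzero. After cancelling $\epsilon$, it is the same for all three kinds of pair. Hence the ratio is unchanged when one complementary pair is traded for another. Such trades lead from any labelling to the one containing only $\uparrow$ and $\downarrow$, which proves (14). The same limit shows that (14) remains true when the label $\bullet$ is admitted, with $\gamma_\bullet=\dot\xi$.

The third step is the sum over configurations. The Gutzwiller factors multiply $O_\bullet$ by $g^2$, and $O_\oplus$ and $O_\ominus$ by $g$. We absorb them by taking $\gamma_\bullet=g^2\dot\xi$ and restoring $c_{\oplus\ominus}=g^2$ in (13). At each site other than the $x_j$ we insert $1=O_\circ+O_\uparrow+O_\downarrow+O_\bullet$. Because $\xi(x)^2=0$, this becomes
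$$1+\xi(\gamma_\uparrow+\gamma_\downarrow+\gamma_\bullet)=\exp\big(\xi(\gamma_\uparrow+\gamma_\downarrow+\gamma_\bullet)\big).$$
For the same reason the exponential may be included at the sites $x_j$ as well, and the contraction (13) may be set to zero at equal sites. Thus
$$\langle g|\prod_jO_{\alpha_j}(x_j)|g\rangle=\text{const}\cdot\mathsf E\Big[e^W\prod_j\xi(x_j)\gamma_{\alpha_j}(x_j)\Big],\qquad W=\sum_x\xi(\gamma_\uparrow+\gamma_\downarrow+\gamma_\bullet), \tag{17}$$
with a constant independent of $g$. As $W$ is quadratic, Wick's theorem applies, and it remains only to find the contractions in the presence of $e^W$.

Let $Q(r)=M\cos(\pi\mu r)/(2s(r))$, with $Q(0)=0$. For half-odd $q$ with $|q|<M$, expanding the summand as a geometric sum gives
$$\sum_{r=1}^{M-1}\frac{\sin(2\pi qr/M)}{2\sin(\pi r/M)}=\frac M2\operatorname{sgn}q-q .$$
Taking $q=k\pm\delta/2$ with $k\in\Omega_N$, we find
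$$\sum_yQ(x-y)e_k(y)=-ih_ke_k(x),\qquad h_k=\begin{cases}\frac M2\operatorname{sgn}k-k,&|k|>\delta/2,\\-k,&|k|<\delta/2.\end{cases} \tag{18}$$

The term of $W$ linear in $\gamma^0$ is removed by completing the square. This replaces it by $-\sum_{x,y}\xi(x)Q(x-y)\xi(y)$, and shifts each of $\gamma^0_\uparrow$ and $\gamma^0_\downarrow$ by $i\sum_kh_k\xi_ke_k$. Since $N\le M$, the lattice sums couple the mode $k$ only to $-k$. With $\tilde\zeta_k=\zeta_k+i(g^2-1)k\,\xi_k$, a change of variables with unit Jacobian, the exponent becomes
$$M\sum_{k\in\Omega_N}i(h_k+g^2k)\xi_{-k}\xi_k+M\sum_{k\in\Omega_\delta}\xi_{-k}\zeta_k=-iM^2\sum_{k>\delta/2}\lambda(a_k)\,\xi_k\xi_{-k}+M\sum_{k\in\Omega_\delta}\xi_{-k}\tilde\zeta_k . \tag{19}$$
Its integral is proportional to $\prod\lambda(a_k)$, which proves (7). The only nonzero contractions of the modes are
$$\langle\xi_k\xi_{-k}\rangle=\frac{i\operatorname{sgn}k}{M^2\lambda(a_k)}\quad(|k|>\delta/2),\qquad \langle\xi_{-k}\tilde\zeta_k\rangle=\frac1M\quad(|k|<\delta/2). \tag{20}$$
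In terms of these modes the shifted fields are
$$\gamma_\alpha=\gamma^0_\alpha+\delta_{\alpha\uparrow}\tilde\zeta+\frac{iM}2\sum_{|k|>\delta/2}\operatorname{sgn}(k)\,w_\alpha(a_k)\,\xi_ke_k+iv_\alpha\sum_{|k|<\delta/2}k\,\xi_ke_k, \tag{21}$$
where $\gamma^0_\bullet=0$ and the $\gamma^0$ retain the contractions (13). From (20) and (21), with $r=x-y$,
$$\langle\xi(x)\xi(y)\rangle=\frac{A(r)}M,\qquad\langle\xi(x)\gamma_\alpha(y)\rangle=B_\alpha(r),\qquad\langle\gamma_\alpha(x)\gamma_\beta(y)\rangle=MC_{\alpha\beta}(r). \tag{22}$$
Here the modes $|k|>\delta/2$ give the terms $I[\cdot]$ in (5), the modes $|k|<\delta/2$ give the terms $K$ and $K'$, and $\gamma^0$ gives the last term of (5c). The powers of $M$ cancel in the Pfaffian, and (6) follows.

Operators that change the fermion parity of a site, such as $c^\dagger_{x\sigma}c_{y\sigma}$, can be treated with the same kernel. By (6) and the expansion of a Pfaffian in principal minors,
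$$\Big\langle\prod_x\Big(b_x+\sum_\alpha t_\alpha(x)O_\alpha(x)\Big)\Big\rangle=\operatorname{Pf}(J_b+G_t),\qquad J_b=\bigoplus_x b_x\begin{bmatrix}0&1\\-1&0\end{bmatrix}. \tag{23}$$
Here $G_t$ is the matrix in (6), with the label at each site $x$ summed against $t_\alpha(x)$.

Fix a finite set of sites $\Lambda$. Let $U=(U_\uparrow,U_\downarrow)$ and $V=(V_\uparrow,V_\downarrow)$ be electron configurations in $\Lambda$ with $|U_\sigma|=|V_\sigma|$, and set
$$T=c^\dagger_U\Big(\prod_{x\in\Lambda}O_\circ(x)\Big)c_V,\qquad c^\dagger_U=\prod_{u\in U_\uparrow}c^\dagger_{u\uparrow}\prod_{u\in U_\downarrow}c^\dagger_{u\downarrow},\qquad c_V=(c_V^\dagger)^\dagger, \tag{24}$$
with each product in increasing order. The numbers $\langle T\rangle$ are all the elements of the reduced density matrix of $\Lambda$ allowed by conservation of $N_\uparrow$ and $N_\downarrow$. For $g=0$ we may assume that $U$ and $V$ have no doubly occupied site, since otherwise $\langle T\rangle=0$.

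Write $\Delta(X)=\prod_{x<x'}s(x'-x)$ for a set of sites $X$, and let
$$\kappa=g^{|U_\uparrow\cap U_\downarrow|-|V_\uparrow\cap V_\downarrow|}\prod_\sigma\frac{\Delta(U_\sigma)}{\Delta(V_\sigma)},\qquad\varphi_\sigma(x)=\frac{\prod_{u\in U_\sigma}s(x-u)}{\prod_{u\in V_\sigma}s(x-u)} . \tag{25}$$
Replacing $V$ by $U$ in a configuration multiplies its Vandermonde amplitude by $\kappa\prod_{x\notin\Lambda}\varphi_\uparrow(x)^{n_{x\uparrow}}\varphi_\downarrow(x)^{n_{x\downarrow}}$. Denote by $\Phi$ this function times the projector on the configuration $V$ in $\Lambda$. Then
$$\langle T\rangle=\langle\Phi\rangle=\kappa\operatorname{Pf}(J_b+G_t), \tag{26}$$
where the parameters in (23) are as follows.

- For $x\notin\Lambda$: $b_x=1$ and $(t_\uparrow,t_\downarrow,t_\bullet)=(\varphi_\uparrow-1,\ \varphi_\downarrow-1,\ \varphi_\uparrow\varphi_\downarrow-1)$.
- For $x\in\Lambda$ empty in $V$: $b_x=1$ and $t_\uparrow=t_\downarrow=t_\bullet=-1$.
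- For $x\in\Lambda$ in the occupied state $\beta$ in $V$: $b_x=0$ and $t_\alpha=\delta_{\alpha\beta}$.

Now let $M\to\infty$ with $\rho$ and $\mu$ converging, and suppose that $\lambda(\rho)>0$ in the limit. We will show that $\langle T\rangle$ converges and that
$$\lim_{M\to\infty}\langle T\rangle=\kappa\operatorname{Pf}(J_b+G_t)_{|x|,|y|\le R}+O(R^{-1/2}), \tag{27}$$
where the right side uses the limiting kernel and $s(r)=\pi r$. The limit $R\to\infty$ is the Fredholm Pfaffian announced above. The only case excluded is $g=0$, $\rho=1$. There the probability of an empty site tends to zero, so only spin operators survive and (6) already gives the answer.

To prove (27), write $\Phi=\Phi_Re^Y$. Here $\Phi_R$ contains the factors with $|x|\le R$, and $Y=\sum_{|x|>R}\sum_\sigma n_{x\sigma}\log\varphi_\sigma(x)$. All estimates below are uniform in $M$. For large $R$ and $|x|>R$ we have $\varphi_\sigma(x)>0$ and
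$$\log\varphi_\sigma(x)=\Big(\sum_{u\in V_\sigma}u-\sum_{u\in U_\sigma}u\Big)\frac\pi M\cot\frac{\pi x}M+O(x^{-2}). \tag{28}$$
The first term is odd in $x$ and is $O(1/|x|)$. As the densities are uniform, $\langle Y\rangle=O(1/R)$.

Next apply (23) to $e^{-2Y}$. This gives $\langle e^{-2Y}\rangle^2=\det(1+Z)$, where $Z=J_1^{-1}G_t$ acts on the sites $|x|>R$. Each $t_\alpha(x)$ is now a multiple of $(\pi/M)\cot(\pi x/M)$ plus $O(x^{-2})$. Hence
$$\operatorname{tr}Z=2\sum_{x,\alpha}t_\alpha(x)B_\alpha(0)=O(1/R).$$
Since $\lambda$ is bounded away from zero, summation by parts in (5) shows that $A$, $B$ and $C$ are $O(1/(1+\|r\|))$, where $\|r\|$ is the distance round the ring. Multiply the first row and column of $G_t$ at the site $x$ by $|x|^{-1/2}$, and the second by $|x|^{1/2}$. This changes neither the determinant nor the trace. The entries of $Z$ are then $O\big(|xy|^{-1/2}/(1+\|x-y\|)\big)$, and so $\operatorname{tr}Z^\dagger Z=O(1/R)$.

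The inequality $|\det(1+Z)|^2\le\exp\operatorname{tr}(Z+Z^\dagger+Z^\dagger Z)$ now gives $\langle e^{-2Y}\rangle\le1+O(1/R)$. Using $e^{-Y}\ge1-Y$, we obtain
$$\langle(1-e^{-Y})^2\rangle\le2\langle Y\rangle+\langle e^{-2Y}\rangle-1\le O(1/R). \tag{29}$$
Moreover $\langle\Phi^2\rangle$ is the probability of the configuration $U$, and so is at most 1. By the Schwarz inequality,
$$|\langle\Phi\rangle-\langle\Phi_R\rangle|=|\langle\Phi(1-e^{-Y})\rangle|=O(R^{-1/2}).$$
For fixed $R$, the quantity $\langle\Phi_R\rangle$ is $\kappa$ times a Pfaffian of fixed size whose entries converge as $M\to\infty$. This proves the existence of the limit and (27).

In summary, all equal-time correlations of the one-dimensional Gutzwiller state, and in particular of the $1/r^2$ $t$-$J$ ground state, are determined by the single kernel (5). For the on-site operators (2) they are the finite Pfaffians (6). For general electron operators they are given by (26) and, in the thermodynamic limit, by (27). We have not reduced the latter to special functions, as was done for the one-body case in [6,10], and the method does not address time-dependent correlations.
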